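\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ql}{\mathbb{Q}_l}
\newcommand{\Zl}{\mathbb{Z}_l}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\bmu}{\boldsymbol\mu}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Selmer groups by exact descent]{Selmer groups in $\Z_l^d$-extensions of
function fields by exact descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
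Bandini and Longhi showed that the $l$-primary Selmer group of an elliptic curve over a
finitely ramified $\Z_l^d$-extension of a function field of characteristic $p\neq l$ is
cofinitely generated over the Iwasawa algebra, and gave conditions for it to be cotorsion.
We prove their two main theorems by a single count of coranks. The Selmer group is a
subquotient of the invariants of an explicit Galois module. Invariants descend exactly,
so no control theorem is needed.
\end{abstract}

\keywords{Selmer groups, elliptic curves, function fields, Iwasawa theory}

\maketitle

\section{Introduction}
Let $F$ be a function field in one variable whose constant field $\bF$ is an algebraic
extension of $\bF_p$, finite or not, and let $E/F$ be an elliptic curve. Fix a prime
$l\neq p$ and a Galois extension $\F/F$ with group $\G\simeq\Z_l^d$, $d\ge1$. Put
$\La:=\Zl[[\G]]$, and write $\cS$ for the Pontrjagin dual of the $l$-primary Selmer group
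$Sel_E(\F)_l$. The $\Zl$-extension of $\bF_p$ is denoted by $\bF_p^{(l)}$.

We give a short proof of the following results of Bandini and Longhi
\cite[Theorems 1.1 and 1.2]{BL}.

\begin{thm}\label{Thm1}
If $\bF_p^{(l)}\not\subset\bF$, the $\La$-module $\cS$ is finitely generated. It is torsion
whenever $Sel_E(F)_l$ is finite.
\end{thm}

\begin{thm}\label{Thm2}
If $\bF_p^{(l)}\subset\bF$ and the set $\mathcal R$ of places ramified in $\F/F$ is finite,
the $\La$-module $\cS$ is finitely generated. It is torsion whenever $Sel_E(F)_l$ and the
groups $E[l^\infty](F_v)$, $v\in\mathcal R$, are finite.
\end{thm}

\begin{rem}
In \cite{BL} the curve is non-isotrivial and has everywhere good or split multiplicative
reduction, and the last assertion of Theorem \ref{Thm2} also asks for good reduction along
$\mathcal R$. We use none of these assumptions.
\end{rem}

The original proof goes through versions of Mazur's Control Theorem, that is, through bounds
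for the kernel and cokernel of $Sel_E(F)_l\to Sel_E(\F)_l^\G$. It uses Igusa's theorem to
bound the torsion of $E(\F)$, a classification of the $\Zl$-extensions of $F$, spectral
sequence estimates for $H^1(\G,\cdot)$ and $H^2(\G,\cdot)$, and a computation of local
kernels for each type of reduction and each type of constant field. Bandini and Valentino
\cite{BV} carry this method over to $l$-adic Lie extensions of global fields.

More is known for two kinds of constant field. If $\bF$ is finite, then $\F=\bF_p^{(l)}F$,
and for this extension $\cS$ is even finitely generated over $\Zl$: see Witte \cite{Wit},
Deng, Kezuka, Li and Lim \cite{DKLL}, and Ray \cite{Ra}. Over a separably closed constant
field (small characteristics excepted), Ellenberg \cite{El} and Pacheco \cite{Pa} compute the
$\La$-rank from Euler characteristic formulas.

Our argument is the same for all constant fields. Let $P$ be the Galois module of locally
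constant $E[l^\infty]$-valued functions on the places above a finite set $\Sigma$, and let
$Q$ be $P$ modulo the constant functions. The invariants of $Q$ over a field map onto the
cohomology classes which are trivial above $\Sigma$. Moreover the invariants over $F$ are,
by definition, the $\G$-invariants of the invariants over $\F$. So we apply Nakayama's Lemma
to the latter, and obtain
\begin{equation}\label{Bound}
\rank_\La\cS\ \le\ \corank_{\Zl}Sel_E(F)_l
+\sum_{\substack{v\text{ not totally}\\ \text{split in }\F}}\corank_{\Zl}E[l^\infty](F_v)\,.
\end{equation}
Both theorems are read off from this. None of the four ingredients listed above is needed,
nor is any cohomology in degree 2, duality theorem of arithmetic or Euler characteristic
formula. We choose $\Sigma$ by the descending chain condition, so that no local $H^1$ has to
be computed, even at the good places. The control theorems of \cite{BL} are bypassed, not
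reproved.

The construction has well-known sources. The invariants of $Q$ are a relative $H^1$ in the
sense of Bieri and Eckmann \cite{BE} (see Wilkes \cite{Wil} for profinite groups), written
in the way Ash and Stevens \cite{AS} write compactly supported cohomology as modular
symbols. The idea that a Selmer group descends better after being enlarged by local
$H^0$'s comes from Nekov\'a\v{r}'s Selmer complexes \cite{Ne}; such complexes are used over
global function fields in \cite{Wit}. Our contribution is the observation that this
elementary piece of the theory is enough for Theorems \ref{Thm1} and \ref{Thm2}.

Section \ref{SecSetting} fixes the notations. Section \ref{SecLemmas} contains standard
facts, most of which are also stated or used in \cite{BL}; we prove all of them. The
argument proper is in section \ref{SecDescent}.

\section{Setting and Selmer groups}\label{SecSetting}
\subsection{Notations}
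\subsubsection{Fields}
The absolute Galois group of a field $L$ is $G_L$. For $L$ algebraic over $F$, we write
$\M_L$ for the set of places and $L_w$ for the completion at $w$, and we identify $G_{L_w}$
with a decomposition group in $G_L$. The residue field of $v\in\M_F$ is $\bF_v$.

Choose a global field $F_0\subset F$ such that $F=\bF F_0$ and $E$ is defined over $F_0$.
If $\bF_p^{(l)}\not\subset\bF$, we take $F_0$ to contain the finite field
$\bF\cap\bF_p^{(l)}$. In that case the profinite group $Gal(F/F_0)$ has order prime to $l$.

\subsubsection{Elliptic curves}
We put $A:=E[l^\infty](F^{sep})\simeq(\Ql/\Zl)^2$ and $A(L):=A^{G_L}$. The module $A$ is
unramified at the places of good reduction \cite[VII.4.1]{Si}.

\subsubsection{Duals}
Let $R$ be $\Zl$ or $\La\simeq\Zl[[T_1,\dots,T_d]]$. A discrete $R$-module $M$ is cofinitely
generated if $M^\vee:=Hom(M,\Ql/\Zl)$ is finitely generated, and then
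$\corank_RM:=\rank_RM^\vee$. Since $R$ is a noetherian domain, such modules satisfy the
descending chain condition and are stable under submodules, quotients and extensions, and
the corank is additive. Since $d\ge1$, a $\La$-module which is cofinitely generated over
$\Zl$ has $\La$-corank $0$.

\subsection{Selmer groups}
For $L=F$ or $\F$, the group $Sel_E(L)_l$ consists of the classes in $H^1(G_L,A)$ whose
restriction at each $w\in\M_L$ lies in the image of the Kummer map
\[ E(L_w)\otimes\Ql/\Zl\longrightarrow H^1(G_{L_w},A)\,. \]
As $l\neq p$, this agrees with the definition by flat cohomology given in \cite{BL}.

\section{Auxiliary lemmas}\label{SecLemmas}
We begin with two local statements.

\begin{lemma}\label{Kummer}
Let $v\in\M_F$ and let $K_0$ be the closure of $F_0$ in $F_v$.
\begin{itemize}
\item[{\bf 1.}] The group $A(K)$ is finite for each finite extension $K/K_0$.
\item[{\bf 2.}] One has $E(L_w)\otimes\Ql/\Zl=0$ for each algebraic $L/F$ and each $w|v$.
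\end{itemize}
\end{lemma}

\begin{proof}
Embed $L_w$ in the completion $\Omega$ of an algebraic closure of $K_0$, and fix an integral
Weierstrass equation for $E$ over $K_0$. For a closed subfield $K\supset K_0$ of $\Omega$,
the points reducing to the origin form an open subgroup $E_1(K)$ of $E(K)$. It is the formal
group of $E$ evaluated on the maximal ideal, so multiplication by $l$ is bijective on it
(see \cite[IV.2.3 and VII.2.2]{Si}; the proofs need the valuation to be complete, but not
discrete).

If $K/K_0$ is finite, $E(K)$ is compact. Hence $E(K)/E_1(K)$ is finite, and $A(K)$ injects
into it. This proves {\bf 1}. By continuity of roots, the union of these groups $E(K)$ is
dense in $E(\Omega)$. Therefore $E(\Omega)/E_1(\Omega)$ is torsion, and so is its subgroup
$E(L_w)/E_1(L_w)$. Tensoring with $\Ql/\Zl$ kills torsion groups and $l$-divisible groups,
which proves {\bf 2}.
\end{proof}

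\begin{lemma}\label{Small}
Suppose $\bF_p^{(l)}\not\subset\bF$ and let $v\in\M_F$. Then $A(F_v)$ is finite and $v$ is
unramified in $\F$.
\end{lemma}

\begin{proof}
Let $K:=K_0(E[l])$, with $K_0$ as above. The group $G_K$ acts on $A$ through the kernel of
$GL_2(\Zl)\to GL_2(\bF_l)$, which is pro-$l$. Its normal subgroup $G_K\cap G_{F_v}$ has index
prime to $l$, by the choice of $F_0$, and so has the same image. Thus $A(F_v)$ is contained
in the finite group $A(K)$.

Next let $L/F$ be a finite subextension of $\F/F$, and let $\pi$ be a uniformizer at a place
$w|v$ of $L$. The inertia group at $w$ is an $l$-group, so the tame character
$\theta(\sigma):=\sigma\pi/\pi \bmod w$ is injective on it; this character does not depend on
$\pi$ \cite[IV, \S2]{Se}. For $\tau$ in the decomposition group, which is abelian, we get
$\tau\theta(\sigma)=\theta(\tau\sigma\tau^{-1})=\theta(\sigma)$. Hence $\theta$ has values in
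$\bmu_{l^\infty}(\bF_v)$. This group is finite, because
$\bF_p(\bmu_{l^\infty})\supset\bF_p^{(l)}$ and $[\bF_v:\bF]<\infty$. So the inertia group of
$v$ in $\G\simeq\Z_l^d$ has finite exponent, and must be trivial.
\end{proof}

The next statement is Nakayama's Lemma in dual form (cf.\ \cite{BH}). Here $d=0$ is allowed.

\begin{lemma}\label{Nak}
Let $M$ be a discrete $l$-primary $\G$-module with $M^\G[l]$ finite. Then $M$ is cofinitely
generated over $\La$, and $\corank_\La M\le\corank_{\Zl}M^\G$.
\end{lemma}

\begin{proof}
Choose $\chi_1,\dots,\chi_n\in Y:=M^\vee$ separating the points of $M^\G[l]$. The annihilator
in $M$ of the closed submodule $\sum\La\chi_i$ is $\G$-stable and has no fixed point of order
$l$. As $\G$ is pro-$l$, it is zero. Hence the $\chi_i$ generate $Y$.

Let $I$ be the augmentation ideal, so that $Y/IY=(M^\G)^\vee$, and let $r$ be the $\Zl$-rank
of this module. The local ring $\La_I$ has residue field $\Ql$, and
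$Y_I/IY_I=(Y/IY)\otimes_{\Zl}\Ql$ has dimension $r$. So $Y_I$ is generated by $r$ elements,
and $\rank_\La Y\le r$.
\end{proof}

From now on we assume that finitely many places ramify in $\F/F$. This holds under the
hypotheses of either theorem, by Lemma \ref{Small}. Let $S\subset\M_F$ be a finite set
containing these places and those of bad reduction, and let $F_S$ be the maximal separable
extension of $F$ unramified outside $S$. Put
\[ G:=Gal(F_S/F)\,,\qquad H:=Gal(F_S/\F)\,. \]
Then $G/H=\G$ and $A$ is a $G$-module. Fix a decomposition group $D_v\subset G$ for every
$v\in\M_F$. For any $\Sigma\subset\M_F$, the places of $F_S$ above $\Sigma$ form the $G$-set
$X_\Sigma:=\coprod_{v\in\Sigma}G/D_v$. For $N=G$ or $H$, let $N_x$ be the stabilizer of $x$
in $N$ and define
\[ H^1_\Sigma(N,A):=\{\,c\in H^1(N,A)\ :\ c|_{N_x}=0\ \text{ for all }x\in X_\Sigma\,\}\,. \]

\begin{lemma}\label{SelG}
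One has $Sel_E(F)_l=H^1_{\M_F}(G,A)$ and $Sel_E(\F)_l=H^1_{\M_F}(H,A)$.
\end{lemma}

\begin{proof}
Let $L=F$ or $\F$. By Lemma \ref{Kummer}, a class in $H^1(G_L,A)$ lies in $Sel_E(L)_l$
exactly when it vanishes on all decomposition groups. On $G_{F_S}$ such a class is a
homomorphism which kills the inertia groups away from $S$. These generate $G_{F_S}$
topologically, so the class is inflated from $Gal(F_S/L)$. Inflation is injective on $H^1$,
both for $G_L$ and for its decomposition groups, and the lemma follows.
\end{proof}

The last lemma is the finiteness which underlies the weak Mordell--Weil theorem.

\begin{lemma}\label{Finite}
The $\Zl$-module $H^1(G,A)$ is cofinitely generated.
\end{lemma}

\begin{proof}
The group $H^1(G,E[l])$ maps onto $H^1(G,A)[l]$, so by Lemma \ref{Nak} with $d=0$ it suffices
to show that it is finite. By inflation and restriction we may replace $F$ by
$F(E[l],\bmu_l)$, and it remains to bound $Hom(G,\bmu_l)$. Kummer theory embeds this in the
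group of $a\in F^*/(F^*)^l$ such that $l$ divides $ord_v(a)$ for all $v\notin S$. Those $a$
with $div(a)=lD$ for some divisor $D$ form a subgroup $V$ of finite index, and $a\mapsto[D]$
gives an exact sequence
\[ \bF^*/(\bF^*)^l\longrightarrow V\longrightarrow Pic(F)[l]\,. \]
The left term has order at most $l$, as $\bF^*$ is an increasing union of cyclic groups. The
right term embeds in the $l$-torsion of the Jacobian over $\ov{\bF}_p$, which is finite.
\end{proof}

\section{Exact descent for $Sel_E(\F)_l$}\label{SecDescent}
Let $\Sigma\subset\M_F$ be finite and nonempty; it need not contain $S$. Then $X_\Sigma$ is a
profinite space. Writing $C(\cdot,\cdot)$ for locally constant functions, put
\[ P_v:=C(G/D_v,A)\,,\qquad P:=C(X_\Sigma,A)=\bigoplus_{v\in\Sigma}P_v\,,\qquad Q:=P/A\,, \]
where $A$ sits in $P$ as the constant functions. These are discrete $l$-primary $G$-modules
for the action $(gf)(x):=g\,f(g^{-1}x)$. Note that $P_v^G\simeq A^{D_v}=A(F_v)$. The following
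is a form of Shapiro's Lemma.

\begin{prop}\label{Seq}
For $N=G$ or $H$ there is an exact sequence of $G/N$-modules
\begin{equation}\label{Exact}
0\longrightarrow A^N\longrightarrow P^N\longrightarrow Q^N\longrightarrow
H^1_\Sigma(N,A)\longrightarrow0\,.
\end{equation}
\end{prop}

\begin{proof}
By the cohomology sequence of $0\to A\to P\to Q\to0$, we must show that $H^1_\Sigma(N,A)$ is
the kernel of $H^1(N,A)\to H^1(N,P)$. A cocycle $c\colon N\to A$ defines a continuous action
$h*a:=ha-c(h)$ of $N$ on the set $A$. In these terms:
\begin{itemize}
\item $c$ is a coboundary on $N_x$ if and only if $N_x$ has a fixed point in $(A,*)$;
\item $c$ is a coboundary in $P$ if and only if there is a locally constant $N$-equivariant
map $f\colon X_\Sigma\to(A,*)$.
\end{itemize}
If $f$ exists, then $N_x$ fixes $f(x)$ for every $x$.

Conversely, suppose that every $N_x$ has a fixed point. Take $x\in X_\Sigma$ and $a$ fixed by
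$N_x$. The stabilizer of $a$ is open in $N$, so by compactness it contains $N\cap UG_x$ for
some open normal subgroup $U$ of $G$. Then $hux\mapsto h*a$ (for $h\in N$, $u\in U$) is a well
defined, locally constant, equivariant map on the set $NUx$, which is open, closed and
$N$-stable. Finitely many such sets cover $X_\Sigma$. Removing from each one the union of
the previous ones makes them disjoint, and the maps on the pieces define $f$.
\end{proof}

\begin{thm}\label{Main}
If finitely many places ramify in $\F/F$, then $\cS$ is finitely generated over $\La$ and
satisfies \eqref{Bound}.
\end{thm}

\begin{proof}
Put $s:=\corank_{\Zl}Sel_E(F)_l$ and $t_v:=\corank_{\Zl}A(F_v)$. By Lemma \ref{Finite} and the
descending chain condition, we can choose the finite nonempty set $\Sigma$ so that
$H^1_\Sigma(G,A)$ is minimal. Adding a place to $\Sigma$ does not change this group, so Lemma
\ref{SelG} gives
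\[ Sel_E(F)_l=H^1_\Sigma(G,A)\qquad\text{and}\qquad Sel_E(\F)_l\subset H^1_\Sigma(H,A)\,. \]

By \eqref{Exact} for $N=G$, the group $Q^G$ is cofinitely generated over $\Zl$, of corank at
most $s+\sum_{v\in\Sigma}t_v$. Since
\[ (Q^H)^\G=Q^G\,, \]
Lemma \ref{Nak} shows that $Q^H$ is cofinitely generated over $\La$, with the same bound on
its corank. Now use \eqref{Exact} for $N=H$. The module $A^H$ is cofinitely generated over
$\Zl$, so it has $\La$-corank $0$. Hence all four terms are cofinitely generated over $\La$.
In particular $\cS$ is finitely generated, and
\begin{equation}\label{Count}
\rank_\La\cS+\sum_{v\in\Sigma}\corank_\La P_v^H\ \le\ \corank_\La Q^H\ \le\
s+\sum_{v\in\Sigma}t_v\,.
\end{equation}

Suppose that $v\in\Sigma$ is totally split in $\F$, that is, $D_v\subset H$. Letting $\G$ act
on $C(\G,A^{D_v})$ by translation, we have an injection of $\G$-modules
\[ C(\G,A^{D_v})\hookrightarrow P_v^H\,,\qquad
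\varphi\longmapsto\big(gD_v\mapsto g\,\varphi(gH)\big)\,. \]
Since $A^{D_v}$ contains $(\Ql/\Zl)^{t_v}$ and $C(\G,\Ql/\Zl)^\vee\simeq\La$, it follows that
$\corank_\La P_v^H\ge t_v$. The totally split places can therefore be cancelled from
\eqref{Count}, and \eqref{Bound} follows.
\end{proof}

\subsection{The case $\bF_p^{(l)}\not\subset\bF$}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Lemma \ref{Small}, no place ramifies and every $A(F_v)$ is finite. By Theorem \ref{Main},
$\cS$ is finitely generated and
\[ \rank_\La\cS\le\corank_{\Zl}Sel_E(F)_l\,. \]
The right hand side is zero when $Sel_E(F)_l$ is finite.
\end{proof}

\subsection{The case $\bF_p^{(l)}\subset\bF$}

\begin{proof}[Proof of Theorem \ref{Thm2}]
The residue fields $\bF_v$ contain $\bF_p^{(l)}$, so they have no extension of degree $l$.
Every unramified place is therefore totally split in $\F$. By Theorem \ref{Main}, $\cS$ is
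finitely generated and
\[ \rank_\La\cS\le\corank_{\Zl}Sel_E(F)_l+\sum_{v\in\mathcal R}\corank_{\Zl}A(F_v)\,. \]
The right hand side is zero when $Sel_E(F)_l$ and the $A(F_v)$, $v\in\mathcal R$, are finite.
\end{proof}

\begin{rem}
The corank of $A(F_v)$ is at most $2$. At a place of bad reduction it is at most $1$, by the
N\'eron--Ogg--Shafarevich criterion. So the last two inequalities also imply the rank bounds
of \cite[Corollaries 4.11 and 4.12]{BL}. They remove the term counting inert bad places from
the first, and the term coming from $H^2(\G,A(\F))$ from the second.
\end{rem}

\end{document}
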